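# Exact simple fixed-brane gauges in $S_1/\mathbb Z_2$ braneworlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of exact gauges in which two orbifold branes lie at fixed positions and $g_{\mu5}=\partial_5g_{55}=0$. For moving branes, such gauges were previously known only as formal series for the Randall-Sundrum background, and at linear order in perturbations subject to an eigenvalue condition. We show that the series in time fails at certain collision speeds. We then construct a smooth background gauge for every speed, extending from the collision through the bulk horizon. Finally we treat inhomogeneities non-linearly. An exact gauge exists near every regular collision, whatever the bulk and brane matter, and the existence of a gauge with timelike radion gradient is stable under small perturbations. No eigenvalue condition is needed.

## I. Introduction

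Several effective theories for two-brane cosmology [1–3] start from the metric

$$ds^2=d(x)^2dy^2+g_{\mu\nu}(x,y)\,dx^\mu dx^\nu, \tag{1}$$

with the branes at $y=0$ and $y=1$. Webster [4] called this a *simple fixed-brane* (SFB) gauge and asked whether it exists. For the Randall-Sundrum background [5] he constructed formal expansions in the time after a collision and in the brane velocity. He accommodated linear scalar perturbations provided that certain eigenvalues avoid the integers. Convergence, non-linear perturbations and bulk matter were left open, and the gauge was not expected to survive the arrival of a brane at the bulk horizon. Other treatments of the radion work at linear order [6], restrict to zero modes [7], or use different gauges [8]. We know of no later existence result for (1).

We obtain three results, all for exact $C^\infty$ gauges.

**Theorem 1 (background).** Consider empty, flat, fine-tuned Randall-Sundrum branes separating after a collision at scale factor $a_0$, outside the horizon $a^4=C$. For any $a_*<a_0$ with $a_*^4>2C/3$, there is an SFB gauge covering the bulk from the collision up to a slice that meets the negative-tension brane at $a=a_*$. In particular, the gauge can be carried through the horizon.

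**Theorem 2 (non-linear perturbations).** Suppose a region $[t_1,t_2]\times[0,1]\times\Sigma$, with $\Sigma$ compact, has an SFB gauge with $d=t$ and $\nabla t$ timelike. Then every sufficiently small smooth perturbation of the metric and the brane positions has an SFB gauge covering any prescribed compact subinterval of $(t_1,t_2)$.

**Theorem 3 (general collisions).** Let two smooth timelike branes in a smooth Lorentzian spacetime intersect transversally along a compact spacelike surface $\Sigma$ of codimension two, and let the bulk be the wedge between their future halves. Then, for some $t_0>0$, there is an SFB gauge with $d=t\in(0,t_0)$ covering all bulk points sufficiently near $\Sigma$, apart from $\Sigma$ itself.

Theorems 2 and 3 use no field equations and no symmetry. The surface $\Sigma$ has no boundary and may, for instance, be a periodic box $\mathbb T^3$.

Our starting point is that the gauge condition is a Lorentzian version of Aronsson's equation [9]. In the Euclidean plane, Moser [10] showed that gradient lines of its solutions move by inverse curvature flow, a connection developed by Xu [11]. General Euclidean theory gives only $C^{1,\alpha}$ solutions [11,12], which would not suffice here. Inverse curvature flow with orthogonal boundary conditions has been studied in Euclidean and Minkowski cones [13,14]. Our inhomogeneous construction uses the elliptic regularisation method of Kohn and Nirenberg [15].

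In §II we reduce the problem to one scalar equation, and in §III we specialise to the background. The breakdown of the expansion in $t$ is shown in §IV. Theorem 1 is proved in §V, and Theorems 2 and 3 in §VI.

## II. General Formalism

Let $y$ be a function equal to $0$ and $1$ on the two branes. Suppose that its gradient is spacelike and that every gradient line runs from one brane to the other. Label these lines by coordinates $x^\mu$. Then $g^{y\mu}=0$, so the metric is block diagonal, with $g_{yy}=d^2$ and $d=|\nabla y|^{-1}$.

The gauge is therefore SFB precisely when $|\nabla y|$ is constant along gradient lines:

$$\nabla^ay\,\nabla^by\,\nabla_a\nabla_by=0. \tag{2}$$

Below, $c$ and $K$ denote positive constants whose values may change from line to line.

## III. Background Formalism

### A. Birkhoff frame dynamics

We set the AdS length to one. The bulk metric is

$$ds^2=dY^2-n^2dT^2+a^2d\mathbf x^2,\qquad n^2=F(a)\equiv a^2-\frac C{a^2},\qquad \frac{da}{dY}=-n,$$

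with $C>0$. In proper time the positive- and negative-tension branes obey $\dot a=\pm\sqrt C/a$ [4]. With $v=T+\int da/F$ the metric becomes

$$ds^2=-F\,dv^2+2\,dv\,da+a^2d\mathbf x^2,$$

which is regular at the horizon. Placing the collision at $(v,a)=(0,a_0)$, the trajectories are

$$v_\pm(a)=\left|\int_{a_0}^a\frac{\tilde a^2\,d\tilde a}{\sqrt C\,(\tilde a^2\mp\sqrt C)}\right|. \tag{3}$$

We work in the $(v,a)$ plane, where $\nabla_i\nabla_ja=\frac12F'g_{ij}$. Along a spacelike curve in this plane the two Kruskal null coordinates vary in opposite senses, so such a curve meets each brane at most once.

### B. Gauge transformation

Consider a spacelike curve from the positive- to the negative-tension brane. Let $s$ be its arclength, $e$ its unit tangent, $u$ its future unit normal and $k$ its curvature, so that $\nabla_ee=ku$ and $\nabla_eu=ke$. Define

$$J=u(a),\qquad \zeta=-e(a),\qquad\text{so that}\qquad \zeta^2=F+J^2 .$$

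Then $\zeta>J$ and

$$u=\frac{\partial_v}{\zeta-J}+J\partial_a,\qquad e=-\frac{\partial_v}{\zeta-J}-\zeta\partial_a,\qquad J_s=-k\zeta. \tag{4}$$

The curve meets the branes orthogonally when

$$J=\pm\sqrt C/a,\qquad\zeta=a \tag{5}$$

at its respective ends.

Suppose $k>0$. Move the curve to the past with velocity $\partial_\tau=-Nu$, where $N=1/k$, keeping its ends on the branes and orthogonal to them. Each line element then shrinks as $e^{-\tau}$. If $y\in[0,1]$ is proportional to arclength on the initial curve, which has length $t_*$, and $t=t_*e^{-\tau}$, the metric is

$$ds^2=t^2dy^2-\frac{N^2}{t^2}\,dt^2+a^2d\mathbf x^2. \tag{6}$$

This is an SFB gauge. Finding one thus amounts to solving a parabolic equation *towards* the collision.

## IV. Perturbative expansion in $t$

We first explain why a power series cannot give a general answer. Writing $Y=g(y,t)$, the gauge conditions are [4]

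$$g_tg_{yy}+t-\frac{g_y^2}{t}+\frac{n'}{n}\,g_t\,(g_y^2-t^2)=0,\qquad g_y\big|_{y=0,1}=\frac{t\,a}{n},$$

where in this section a prime denotes $d/dY$. Put $g=Y_0+tg_1+t^2g_2+\dots$. The first term is [4]

$$g_1=\frac{\sinh\theta}{2\alpha},\qquad\theta=\alpha(2y-1),\qquad\tanh^2\alpha=\frac{C}{a_0^4}.$$

At the next order, $S=4\alpha^2g_2$ satisfies

$$\sinh\theta\,S_{\theta\theta}-2\cosh\theta\,S_\theta+2\sinh\theta\,S=-\frac{n_0'}{n_0}\sinh^3\theta .$$

This equation was treated numerically in [4]. Substitution shows that its general smooth solution is

$$S=-\frac{n_0'}{2n_0}\cosh^2\theta+\phi\cosh\theta-\phi_\theta\sinh\theta,\qquad\phi_{\theta\theta}+\phi=0 .$$

The boundary conditions are $S_\theta=(a/n)_0'\sinh\theta$ at $\theta=\pm\alpha$. Since $\cosh\alpha=a_0/n_0$, they reduce to $2\phi(\pm\alpha)=a_0'/n_0=-1$. For $\cos\alpha\ne0$ they are solved by

$$g_2=\frac1{8\alpha^2}\left[\frac{\cosh2\alpha}{\cosh\alpha}\cosh^2\theta-\frac{\cosh\theta\cos\theta+\sinh\theta\sin\theta}{\cos\alpha}\right]. \tag{7}$$

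If $\cos\alpha=0$, every $\phi$ has $\phi(\alpha)+\phi(-\alpha)=0$, and **no smooth $g_2$ exists**. The non-degeneracy condition assumed in [4] for the even terms therefore fails, for example at $C/a_0^4=\tanh^2(\pi/2)$. At these speeds there is no series whose convergence could be discussed.

## V. Exact background solution

### A. Initial slice

Choose $a_1$ with $\max(a_*,C^{1/4})<a_1<a_0$, and a smooth non-decreasing function $\chi$ vanishing on $(-\infty,0]$ with $\chi(1)=1$. For a parameter $a_+\ge a_0$, set

$$J(a)=-\frac{\sqrt C}a+\frac{2\sqrt C}{a_+}\,\chi\!\left(\frac{a-a_1}{a_+-a_1}\right),\qquad a_*\le a\le a_+,$$

and $\zeta=\sqrt{F+J^2}$. For $a\le a_1$ we have $\zeta=a$ and $J<0$. For $a\ge a_1$ we have $F>0$ and $\zeta>|J|$.

By (4), integrating $dv/da=1/[\zeta(\zeta-J)]$ from the negative-tension brane gives a spacelike curve with $k=dJ/da>0$ that satisfies (5). It ends on the other brane if

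$$v_+(a_+)-v_-(a_*)-\int_{a_*}^{a_+}\frac{da}{\zeta(\zeta-J)}=0 .$$

The left side is negative at $a_+=a_0$. As $a_+\to\infty$, $v_+$ diverges by (3). The integral stays bounded, because $\zeta(\zeta-J)\ge F/2$ for $a\ge a_1$. A root therefore exists by continuity.

### B. Evolution equations

Choose orthogonal coordinates on the wedge whose time lines include the branes, and write the moving curve as a graph. The flow becomes a scalar parabolic equation with Neumann conditions, which the initial curve satisfies. Standard theory [16] gives a short-time solution, smooth for $\tau>0$ (compare [13,14]). We restart the clock at a small positive time, so that the data are smooth.

Let $[0,\tau_1)$ be the maximal interval on which the flow is smooth, $k$ and $\zeta$ are positive, and the ends lie to the future of the collision. Suppose that $\tau_1<\infty$. Constants below may depend on $\tau_1$.

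By (4), $J$ is a coordinate on each slice and $a_J=N$. Both ends move towards $a_0$, so

$$a_*\le a\le a_+,\qquad |J|\le\sqrt C/a_* .$$

Along the flow lines $\nabla_\tau u=-N_se$, which gives $a_\tau=-NJ$ and $J_\tau=\frac12F'N+\zeta N_s$. Changing to the variables $(J,\tau)$ and using $N_s=-\zeta N_J/N$, we find

$$a_\tau=\zeta^2a_{JJ}-\tfrac12F'a_J^2-Ja_J . \tag{8}$$

This plays the role of the support-function equation for plane curves (see [11]). Differentiating (8), and using $\zeta^2=F+J^2$, shows that $N$ and $\zeta$ satisfy the same linear equation,

$$f_\tau=\zeta^2f_{JJ}+Jf_J-\left(\tfrac12F''N^2+1\right)f. \tag{9}$$

Preservation of $aJ=\pm\sqrt C$ at the ends gives $N_s=-N$, that is,

$$N_J=N^2/a\qquad\text{on both branes}. \tag{10}$$

### C. Lower bounds

By (8) and (9), both $f=N/a$ and $f=\zeta/a$ satisfy

$$f_\tau=\zeta^2f_{JJ}+\left(J+\frac{2\zeta^2N}a\right)f_J+\left(\frac{4CN^2}{a^4}+\frac{2JN}a-1\right)f .$$

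The last coefficient is at least $-1-a^2J^2/4C$, whatever the value of $N$. On the branes, $(N/a)_J=0$ and $\zeta/a=1$. The minimum principle therefore gives

$$N\ge c,\qquad\zeta\ge c. \tag{11}$$

### D. Upper bound

Let $w=N/\zeta$ and $\mathcal P=\partial_\tau-\zeta^2\partial_J^2-(F'N+3J)\partial_J$. Equations (8)–(10) give

$$\mathcal Pw=0,\qquad\mathcal Pa=-\tfrac32F'N^2-4JN,\qquad\mathcal PJ=-F'N-3J,$$

$$\frac{w_J}w=-\frac{Cw}{a^4}-\frac J{a^2}\qquad\text{on both branes}. \tag{12}$$

The positive-tension brane is the upper end of the range of $J$, and there $w_J<0$. So $w$ has no maximum on that brane, and by the maximum principle it suffices to bound $w$ on the other one.

Consider $\Psi=w\,a^{3/2}|J|$ on the region $J\le0$, up to any time less than $\tau_1$. It vanishes at $J=0$. If its maximum is not attained initially, there are two cases.

*Maximum on the negative-tension brane.* There $\Psi_J\le0$, and (12) gives

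$$\left(\frac32-\frac C{a^4}\right)w\le\frac1{|J|}.$$

Since $C/a_*^4<3/2$, this bounds $\Psi$.

*Interior maximum.* There $w_J/w=-3N/2a-1/J$ and $\mathcal P\log\Psi\ge0$. Using $\mathcal P\log f=\mathcal Pf/f+\zeta^2f_J^2/f^2$ for each factor, we obtain

$$0\le-\frac{3N^2}{4a^2}\left(a^2+\frac{11C}{a^2}-5J^2\right)+K\left(\frac N{|J|}+\frac1{J^2}\right).$$

The first bracket is bounded below by a positive constant, because

$$5J^2\le\frac{5C}{a_*^2}<5\sqrt{3C/2}<2\sqrt{11C}\le a^2+\frac{11C}{a^2}.$$

Hence $N|J|\le K$, and (11) again bounds $\Psi$.

On the negative-tension brane $|J|\ge\sqrt C/a_0$. Thus $w$ is bounded there, and so everywhere. We conclude that $N\le K$.

### E. Continuation to the collision

We also have $\zeta-J\ge c$. For $J\le0$ this follows from (11). For $J>0$ it follows from $\zeta-J=F/(\zeta+J)$, since $F$ exceeds its value at the point $J=0$ of the slice, where $F=\zeta^2$.

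By (4), the slices are therefore uniformly spacelike. Their lengths are bounded below, so neither end approaches the collision as $\tau\to\tau_1$.

The graph function is now bounded in $C^2$, and its equation is uniformly parabolic. The Krylov-Safonov estimate for the Neumann problem bounds its time derivative in a Hölder norm. As there is only one space dimension, the equation then bounds its second derivative in a Hölder norm, and Schauder estimates bound all higher derivatives [16]. The flow thus extends past $\tau_1$ with (11) intact, which is a contradiction. Hence $\tau_1=\infty$.

The difference between the values of $a$ at the two ends is $\int\zeta\,ds\le Ke^{-\tau}$, where $K$ is independent of $\tau$. Both ends, and so the whole slice, converge to the collision. Since $N>0$, the slices foliate the region below the initial one, and (6) holds throughout it.

Starting from a slightly smaller $a_*$ gives smoothness up to the required final slice. This proves Theorem 1.

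## VI. Cosmological Perturbations

### A. Formalism

We now solve (2) without symmetry. The notation of §§III–V is not used in the proof. Work on $Q=\mathbb R\times[0,1]\times\mathbb T^q$ with coordinates $(\tau,z,x^i)$, and let $x^\mu=(\tau,x^i)$. Put $G=e^{-2\tau}g^{-1}$ and $y=z+\xi$, and define

$$h=\tfrac12\log G(dy,dy),\qquad\Theta=\tau+h,$$

$$X=\frac{G(dy,\cdot)}{G(dy,dz)}=\partial_z+X^\mu\partial_\mu,\qquad\gamma=\frac{G(dy,dz)}{G(dy,dy)} .$$

Then $d=e^{-\Theta}$, and (2) becomes

$$X\Theta=0,\qquad\xi|_{z=0,1}=0. \tag{13}$$

This makes sense even if the symmetric tensor $G$ is degenerate.

Flat branes separating with relative rapidity $\beta$ correspond to

$$G_\infty=\partial_z\otimes\partial_z-\beta^2\,\partial_\tau\otimes\partial_\tau .$$

We allow $\beta(x)$ to be any smooth positive function. Call a smooth tensor $G_0$ a *reference* if

$$G_0^{zz}=1,\qquad G_0^{z\mu}=0,\qquad G_0^{\tau\tau}\le-c,$$

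and $B=G_0-G_\infty$ and all its derivatives decay at a common exponential rate as $|\tau|\to\infty$. For a reference, $\xi=0$ solves (13).

Fix $0<\delta<\pi^2/\beta_{\max}^2$. Let $\|f\|_m$ be the $H^m(Q)$ norm of $f\cosh\delta\tau$, and put $r=q+7$.

**Proposition.** For each reference $G_0$ there are $\epsilon,K>0$ with the following property. If $G=G_0+E$, where $\|E\|_r\le\epsilon$ and $\|E\|_m<\infty$ for all $m$, then (13) has a smooth solution with $\|\xi\|_r\le K\|E\|_r$ and $\|\xi\|_m<\infty$ for all $m$.

To prove this we consider the elliptic equation

$$X\Theta+\nu\Delta\xi=0,\qquad\Delta=\sum_\mu\partial_\mu^2,\qquad\xi|_{z=0,1}=0, \tag{14}$$

and obtain estimates independent of the small parameter $\nu>0$.

In §§VI.B and VI.C, $\xi$ is a solution of (14) with all norms finite and $\|\xi\|_r,\|E\|_r\le\eta$, where $\eta$ is small. Let $\sigma(\tau)=1/\cosh\delta_0\tau$, with $0<\delta_0\le\delta$ so small that all derivatives of $B$ are $O(\sigma)$. By Sobolev embedding, the derivatives of $\xi$ and $E$ up to fifth order are $O(\eta\sigma)$.

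### B. Energy estimate

Regard $h$ and $X^\mu$ as functions of $G$ and $p_a=\partial_a\xi$. Since $\partial h/\partial p_a=\gamma X^a$, the linearisation of (14) is

$$\mathcal Lw=X(\gamma Xw)+Zw+\nu\Delta w,\qquad Z=\partial_\mu\Theta\,\frac{\partial X^\mu}{\partial p_a}\,\partial_a .$$

When $\xi=E=0$ we have $Z=G_0^{\tau\mu}\partial_\mu$. In general, therefore,

$$\gamma=1+O(\eta),\qquad\operatorname{div}X,\ \operatorname{div}Z=O(\sigma),\qquad Z\Theta=G_0^{\tau\tau}+O(\eta\sigma),$$

where divergences refer to the coordinate volume. Also $X\Theta=O(\nu)$, by (14).

For $\lambda\ge0$ we use the weight

$$W=\cosh^2(\delta\Theta)\,\exp\left(-\lambda\int_0^\Theta\sigma\right).$$

For each $\lambda$ it is comparable to $\cosh^2\delta\tau$. Because it is built from the radion of the solution itself, it is almost constant along $X$:

$$\ell\equiv X\log W+\operatorname{div}X=O(\sigma)+O_\lambda(\nu).$$

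This is what allows $\lambda$ to be taken arbitrarily large.

Let $w$ vanish at $z=0,1$, and write $\nabla'$ for the gradient in $x^\mu$. Integration by parts gives

$$\begin{aligned}-\int Ww\,\mathcal Lw=\int W\Big[&\gamma(Xw)^2+\gamma\ell\,w\,Xw+\tfrac12(Z\log W+\operatorname{div}Z)\,w^2\\&+\nu|\nabla'w|^2+\nu\,w\,\nabla'\log W\cdot\nabla'w\Big].\end{aligned}$$

Since $Z\Theta\le-c$ and $|Z\Theta|\le\beta_{\max}^2+K\sigma$, we have

$$\tfrac12Z\log W\ge-\delta\beta_{\max}^2+(c\lambda-K)\sigma .$$

Choose $\vartheta>0$ with $\delta\beta_{\max}^2<\vartheta^2<\pi^2$, and let $\varphi=\vartheta\tan[\vartheta(z-\frac12)]$. Then $X\varphi=\vartheta^2+\varphi^2$. Expanding $\int W(Xw+\varphi w)^2\ge0$ and integrating the cross term by parts gives

$$\int W(Xw)^2\ge\int W(\vartheta^2+\varphi\ell)\,w^2 .$$

We combine these inequalities, applying Young's inequality to the two mixed terms. For small $\eta$, and $\nu$ below a threshold depending on $\lambda$, the result is

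$$-\int Ww\,\mathcal Lw\ge\int W\left[c_1\big((Xw)^2+w^2\big)+(c_2\lambda-K)\,\sigma w^2+\tfrac\nu2|\nabla'w|^2\right]. \tag{15}$$

The positive constants $c_1,c_2,K$ are independent of $\lambda$ and $\nu$.

### C. Higher orders

Let $D=(\partial_\tau,\kappa\partial_{x^i})$, with $0<\kappa\le1$ to be chosen, and define

$$\mathcal N_m=\|\xi\|_m+\sum_{|I|=m}\|XD^I\xi\|_0 .$$

Different choices of $\kappa$ give equivalent quantities. We claim that, for each $m\ge1$ and sufficiently small $\nu$,

$$\mathcal N_m\le K_m\big(\mathcal N_{m-1}+\|E\|_m\big). \tag{16}$$

Here $K_m$ and the threshold for $\nu$ depend only on $m$, $G_0$, $\delta$ and upper bounds for $\|\xi\|_{\max(r,m-1)}$ and $\|E\|_{\max(r,m)}$.

Write

$$U^2=\sum_{|I|=m}(D^I\xi)^2,\qquad V^2=\sum_{|I|=m}(XD^I\xi)^2 .$$

Let $f$ denote any non-negative function with $\|f\|_0\le K(\mathcal N_{m-1}+\|E\|_m)$.

**Counting derivatives.** From the definitions,

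$$h=\partial_z\xi+\tilde h,\qquad X^\mu=G_\infty^{\mu\rho}\partial_\rho\xi+\tilde X^\mu .$$

The remainders $\tilde h$ and $\tilde X^\mu$ are sums of monomials $E$, $B\,\partial\xi$ and $\partial\xi\,\partial\xi$, with coefficients smooth in $(G_0,E,\partial\xi)$.

Apply at most $m+1$ derivatives $D$ to such an expression, or to a product of components of $h$ and $X^\mu$. In each resulting term, select a factor $\partial D^j\xi$ or $D^jE$ with the largest $j$. Every other such factor has $j\le(m+1)/2$. It is therefore $O(\sigma)$ by Sobolev embedding, since $\max(r,m-1)>(m+q+5)/2$. There are then two cases to record.

- If the selected factor is $D^jE$ with $j\le m$, or $\partial D^j\xi$ with $j\le m-2$, the term is bounded by $f$.
- If it is $\partial D^{m-1}\xi$, the term contains another factor that is $O(\sigma)$. Using $\partial_z=X-X^\mu\partial_\mu$, the term is bounded by $K\sigma U+f$.

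Terms containing $\partial D^m\xi$ will be kept explicitly.

**The differentiated equation.** Let $w=D^I\xi$ with $|I|=m$. It vanishes at $z=0,1$. Applying $D^I$ to (14) gives

$$X(D^Ih)+(D^IX^\mu)\,\partial_\mu\Theta+\sum_{0<I'<I}\binom I{I'}D^{I'}X^\mu\;D^{I-I'}\partial_\mu h+\nu\Delta w=0 .$$

We treat the first three terms in turn.

1. By the counting above, $D^Ih=\gamma Xw+R_I$ with $|R_I|\le K\sigma U+f$.
2. The second term equals $Zw$ up to an error bounded by $K_0\kappa U+K\sigma U+f$. The first contribution comes from one derivative $\kappa\partial_{x^i}$ falling on $\beta^2$ in $G_\infty$. The constant $K_0$ is independent of $\kappa$.
3. In the sum, the terms with $|I'|=1$ are $O(\sigma)$ times an $m$th derivative $D^mh$. By item 1 they are bounded by $K\sigma(U+V)+f$. The other terms have at most $m-1$ derivatives $D$ on any factor, and are bounded by $K\sigma U+f$.

Hence

$$\mathcal Lw=-XR_I+S_I,\qquad|S_I|\le K_0\kappa U+K\sigma(U+V)+f .$$

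Multiply by $-Ww$, integrate, and use $\int Ww\,XR_I=-\int WR_I(Xw+\ell w)$. Summing over $I$, applying (15) and enlarging $K_0$, we find

$$\int W\left[c_1(U^2+V^2)+(c_2\lambda-K)\sigma U^2\right]\le\int W\left[K_0\kappa U^2+K(\sigma U+f)(U+V)\right].$$

Now choose $\kappa$ with $K_0\kappa\le c_1/4$. Next choose $\lambda$ large enough to absorb the multiples of $\sigma U^2$ left by Young's inequality. Finally restrict $\nu$ so that (15) holds and $\ell$ is bounded independently of $\lambda$. This yields

$$\|U\|_0+\|V\|_0\le K\big(\mathcal N_{m-1}+\|E\|_m\big).$$

**Normal derivatives.** Derivatives of order $m$ containing one $\partial_z$ are controlled through $\partial_z=X-X^\mu\partial_\mu$. For the rest, note that (14) has the form

$$\gamma X^aX^b\partial_a\partial_b\xi+\nu\Delta\xi=\Phi .$$

Here $\Phi$ is smooth in $(G,\partial G,\partial\xi)$ and vanishes when $E$, $\partial E$ and $\partial\xi$ do. The coefficient of $\partial_z^2\xi$ is $\gamma\approx1$. Solve for $\partial_z^2\xi$ and differentiate $m-2$ times. This expresses each derivative containing at least two $\partial_z$ in terms of order-$m$ derivatives containing fewer, up to terms bounded by $f$. Induction on the number of $\partial_z$ completes the proof of (16).

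### D. Existence

To start the induction, write (14) as

$$\partial_z^2\xi+G_0^{\tau\mu}\partial_\mu\xi+\nu\Delta\xi=f_0,\qquad\|f_0\|_0\le K\big(\|E\|_1+\eta\|\xi\|_2\big).$$

The operator on the left is $\mathcal L$ evaluated at $\xi=E=0$. So (15), with $\lambda$ large and fixed, gives $\mathcal N_0\le K(\|E\|_1+\eta\|\xi\|_2)$. Iterating (16) up to $m=r$, we obtain

$$\|\xi\|_r\le K_*\big(\|E\|_r+\eta\|\xi\|_r\big),$$

with $K_*\ge1$ independent of small $\eta$ and $\nu$. Fix $\eta\le1/(2K_*)$ and set $\epsilon=\eta/(4K_*)$. Then $\|E\|_r\le\epsilon$ and $\|\xi\|_r\le\eta$ imply

$$\|\xi\|_r\le2K_*\|E\|_r\le\eta/2. \tag{17}$$

Fix a small $\nu$ and replace $E$ by $sE$, for $0\le s\le1$. Consider the set of $s$ for which (14) has a solution with $\|\xi\|_r\le\eta$. The equation is uniformly elliptic, so local regularity estimates [17], summed over unit intervals in $\tau$, show that all norms of such a solution are finite. The estimates above therefore apply.

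- The set contains $s=0$, with $\xi=0$.
- It is closed, by weak compactness and local Sobolev compactness.
- It is open. By (15), $\mathcal L$ is coercive on the weighted space $H^1_0$. The Lax-Milgram theorem and elliptic regularity make it an isomorphism from weighted $H^r\cap H^1_0$ to weighted $H^{r-2}$. The implicit function theorem then applies, and (17) keeps nearby solutions within the bound $\eta$.

Thus a solution $\xi_\nu$ exists at $s=1$. By (16) and induction on $m$, each norm $\|\xi_\nu\|_m$ stays bounded as $\nu\to0$. A diagonal subsequence converges locally in $C^\infty$ to a solution of (13) that satisfies (17). This proves the Proposition.

The solution defines a gauge. Since $Xz=1$ and $X^\mu$ is bounded, every integral curve of $X$ crosses from $z=0$ to $z=1$. Along each curve $y$ increases, because $Xy=1/\gamma>0$. For small $E$, $\Theta$ is $C^1$-close to $\tau$, so the curves can be labelled by $t=e^{-\Theta}$ and their initial values of $x^i$. By §II this gives (1), with $d=t$, on any union of these curves on which $G$ equals the physical $e^{-2\tau}g^{-1}$.

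The Proposition also holds with any compact $\Sigma$ in place of the torus. Embed $\Sigma$ in some $\mathbb T^q$, push $G_0$ and $E$ forward, and extend their components constantly along the fibres of a tubular neighbourhood. Then interpolate $E$ to zero and $G_0$ to $\partial_z\otimes\partial_z-\beta_{\max}^2\partial_\tau\otimes\partial_\tau$. Over $\Sigma$ the vector $G(dy,\cdot)$ is tangent to $\mathbb R\times[0,1]\times\Sigma$ and depends only on the restriction of $y$. That restriction therefore solves (13).

### E. Perturbations about general backgrounds

Let $g_0$ be the unperturbed metric of Theorem 2. Call its fifth coordinate $z$ and put $\tau=-\log t$. The tensor $t^2g_0^{-1}$ satisfies the three algebraic conditions on a reference. These conditions are convex, so we may extend it slightly and interpolate to $G_\infty$, with $\beta=1$, to obtain a reference $G_0$.

A diffeomorphism close to the identity returns the perturbed branes to $z=0,1$. Let $g$ be the resulting metric, and set

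$$E=\chi(\tau)\,t^2\,(g^{-1}-g_0^{-1}),$$

where the cutoff $\chi$ is supported in the given interval and equals one near the prescribed subinterval.

If the metric perturbation is small in $C^r$ and the brane displacements are small in $C^{r+1}$, then $\|E\|_r\le\epsilon$ and the Proposition applies. For $\Sigma=\mathbb T^3$ one may take $r=10$. Since $\Theta-\tau$ is small, the gradient lines meeting the subinterval stay where $\chi=1$. This proves Theorem 2. It applies in particular to the backgrounds of Theorem 1 in a periodic box, on either side of the horizon.

### F. Inhomogeneous collisions

In the setting of Theorem 3, choose smooth functions $\phi_\pm$ that vanish on the respective branes, are positive in the bulk, and have unit gradient on $\Sigma$. On $\Sigma$,

$$g^{-1}(d\phi_+,d\phi_-)=-\cosh\beta(x),$$

which defines the relative rapidity $\beta>0$. Extend $x$ off $\Sigma$ by a smooth retraction, and define $\rho=e^{-\tau}$ and $z\in[0,1]$ by

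$$\phi_+=\frac\rho\beta\sinh\beta z,\qquad\phi_-=\frac\rho\beta\sinh\beta(1-z).$$

Equivalently, $x^0=(\rho/\beta)\cosh\beta z$ and $x^5=(\rho/\beta)\sinh\beta z$ are smooth coordinates near $\Sigma$, with orthonormal differentials on $\Sigma$.

In the coordinates $(x^0,x^5,x^i)$, the vector fields $\rho\partial_0$, $\rho\partial_5$ and $\partial_i$ are combinations of $\partial_\tau,\partial_z,\partial_{x^i}$ with coefficients smooth in $(z,x)$. Moreover,

$$\rho^2(-\partial_0\otimes\partial_0+\partial_5\otimes\partial_5)=G_\infty .$$

It follows that $G=\rho^2g^{-1}=G_\infty+O(e^{-\tau})$, together with all derivatives.

Take $\delta<\min(1,\pi^2/\beta_{\max}^2)$, $G_0=G_\infty$ and

$$E=\chi(\tau-\tau_0)\,(G-G_\infty),$$

where now $\chi$ rises smoothly from $0$ to $1$ on $[0,1]$. All norms of $E$ are finite, and $\|E\|_r=O(e^{-(1-\delta)\tau_0})$. For large $\tau_0$ the Proposition applies. On $\Theta>\tau_0+2$ the modified tensor is the physical one, and we obtain an exact SFB gauge with

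$$y=z+O(\rho^\delta),\qquad t=\rho\,\big[1+O(\rho^\delta)\big].$$

This proves Theorem 3.

The linearised equation at the collision shows why no eigenvalue condition arises. For constant $\beta$, consider

$$\xi_{zz}+\beta^2t\,\xi_t=t^j\sin l\pi z .$$

When $j\beta^2=l^2\pi^2$, this has no power-series solution vanishing on the branes, but it has the solution $\beta^{-2}t^j\log t\,\sin l\pi z$. The case $j=l=1$ is $\beta=2\alpha=\pi$, the first pole of (7). The eigenvalue condition of [4] thus restricts power series in $t$, not the existence of a gauge for $t>0$.

## VII. Conclusions

SFB gauges exist exactly near every regular brane collision with compact collision surface, for arbitrary inhomogeneity and arbitrary bulk and brane matter. For the Randall-Sundrum background they exist at every collision speed, including speeds at which the expansion in time fails, and they extend through the horizon. Their existence survives small non-linear perturbations. This justifies the form (1) assumed in the close-brane theories [2,3] in these settings.

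Some questions remain open. We have not treated regions in which the radion gradient vanishes, such as non-linear perturbations of static branes. Perturbations that diverge at the collision are covered only on time intervals where they are small. The constant $2/3$ in Theorem 1 comes from our choice of barrier, and we do not claim that it is optimal. Finally, we have not determined whether the series of [4] converges at those speeds for which all its terms exist.
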